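# A SHORT PROOF OF EXEL'S THEOREM ON PROTONORMAL SUBGROUPS

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Exel proved that the normalized double cosets of a Hecke pair $(G,H)$ form a partial representation of $G$ precisely when $H$ commutes, as a set, with each of its conjugates. We derive this directly from the definition of convolution. For such an $H$, a product of three normalized double cosets is constant on its support, so the axioms of a partial representation reduce to two equalities between subsets of $G$. The same observation answers Exel's question on his product formula in the protonormal case. We also extend the theorem to positive characteristic.

## 1. Introduction

Hecke algebras became a subject of study in operator algebras through the work of Bost and Connes [BC]. In [E2] Exel connected them with partial group representations. The purpose of this note is to give a simpler proof of the main theorem of that paper.

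Let $(G,H)$ be a *Hecke pair*, meaning that $H$ is a subgroup of $G$ and each double coset $HxH$ consists of a finite number $R(x)$ of right cosets. Over a field $F$ of characteristic zero, the Hecke algebra $\mathcal H(G,H)$ is spanned by the normalized characteristic functions
$$
\sigma_x=\frac1{R(x)}\,1_{HxH},\qquad x\in G .
$$
Exel calls $H$ *protonormal* if $H^xH=HH^x$ for all $x\in G$, where $H^x=x^{-1}Hx$. His theorem [E2: 8.1, 8.2] says that the following conditions are equivalent:

(a) $H$ is protonormal in $G$;

(b) $\sigma$ is a partial representation of $G$;

(c) $\sigma_x\sigma_{x^{-1}}\sigma_x=\sigma_x$ for all $x\in G$.

The substantial implication is (a) ⇒ (b). For the first partial representation identity, [E2] develops averaging operators and compatible transversals for two and three commuting subgroups (Section 6), and then compares two averages in a third coset space (Section 8). For the second identity it takes adjoints with respect to a hermitian form (Section 5), which relies on the multiplicativity of $R(x)/R(x^{-1})$.

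Our proof rests on the factorization
$$
xhykz=(xhx^{-1})\,(xyz)\,(z^{-1}kz),\qquad h,k\in H .
$$
When $H$ is protonormal, the function $\sigma_x$ is unchanged by left translation by the first factor, and $\sigma_z$ by right translation by the last. Hence $\sigma_x\sigma_y\sigma_z$ is constant on $HxHyHzH$, and is therefore determined by this set (3.2). Both identities follow at once (4.1). The only preparation is (2.3), a list of immediate properties of convolution.

We know of no other published proof of the theorem, but some related work should be mentioned. Kaliszewski, Landstad and Quigg [KLQ], following Tzanev [T], realize the complex Hecke algebra as a corner $pC_c(\overline G)p$, where $\overline G$ is the Schlichting completion. If $H$ is normal in a normal subgroup of $G$, the projections $xpx^{-1}$ commute, a fact exploited in [KLQ: 5.13] and [LL]. One could reach (b) by extending this fact to protonormal subgroups. That route needs the completion, its Haar measure, the identification of the corner, and the formula for the product of the projections attached to two commuting compact open subgroups. We need none of these, although we borrow the classical principle behind the last one: an invariant function on a single orbit is determined by its total mass. Palma [P: 5.4] gave a different proof of one consequence of the theorem, the existence of a maximum C\*-norm. The short argument for (c) ⇒ (a) in (4.2) is Exel's, rephrased in terms of supports.

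The proof of the theorem is complete at the end of Section 4, and the last two sections contain by-products. The sections are:

1. *Introduction.*
2. *Generalities about Hecke algebras and partial representations.*
3. *Triple products for protonormal subgroups.*
4. *Exel's theorem.*
5. *The product formula.*
6. *Positive characteristic.*

## 2. Generalities about Hecke algebras and partial representations

We fix a Hecke pair $(G,H)$ and a field $F$, which has characteristic zero until Section 6.

**2.1. Definition.** [E1]. A map $u$ from $G$ to a unital algebra is a *partial representation* if $u_1=1$ and, for all $x,y\in G$,
$$
u_{x^{-1}}u_xu_y=u_{x^{-1}}u_{xy}
\qquad\text{and}\qquad
u_xu_yu_{y^{-1}}=u_{xy}u_{y^{-1}} .
$$

**2.2. Definition.** [Kr: I.4]. The *Hecke algebra* $\mathcal H(G,H)$ consists of the functions $f:G\to F$ that are constant on double cosets and vanish outside finitely many of them. Its unit is $\sigma_1=1_H$ and its product is the convolution
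$$
(fg)(t)=\sum_{Hs\in H\backslash G}f(ts^{-1})\,g(s). \tag{2.2.1}
$$

This product is just multiplication of the column-finite matrices $\big(f(ts^{-1})\big)_{Ht,Hs}$, so it is associative. The matrix of $\sigma_x$ sends the basis vector $Hs$ to the average of the right cosets in $HxHs$, and hence is the operator called $\sigma_x$ in [E2: 3.6].

We write $\operatorname{supp}f=\{t\in G:f(t)\ne0\}$ and define the *mass* of $f$ by
$$
m(f)=\sum_{Ht\in H\backslash G}f(t),
$$
so that $m(\sigma_x)=1$. This is the classical degree map [S: §3.1], and the following facts are standard.

**2.3. Lemma.** *Let $f,g\in\mathcal H(G,H)$ and $u\in G$.*

(i) *$\operatorname{supp}(fg)\subseteq(\operatorname{supp}f)(\operatorname{supp}g)$, with equality if $f$ and $g$ take nonnegative rational values.*

(ii) *$m(fg)=m(f)\,m(g)$.*

(iii) *If $f$ is invariant under $t\mapsto ut$, then so is $fg$.*

(iv) *If $g$ is invariant under $t\mapsto tu$, then so is $fg$.*

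*Proof.* The sum (2.2.1) has a nonzero term exactly when $t\in(\operatorname{supp}f)(\operatorname{supp}g)$, and nonnegative rationals cannot cancel. This gives (i). Right translations permute $H\backslash G$, so $\sum_{Ht}f(ts^{-1})=m(f)$ for every $s$, which gives (ii). Part (iii) is read off from (2.2.1). For (iv), replacing $s$ by $su$ in the sum gives
$$
(fg)(tu)=\sum_{Hs}f(ts^{-1})\,g(su)=(fg)(t). \qquad\square
$$

## 3. Triple products for protonormal subgroups

**3.1. Definition.** If $A\subseteq G$ is the union of exactly $r$ right cosets of $H$, where $0<r<\infty$, we put $\mu(A)=\frac1r\,1_A$.

Thus $\sigma_x=\mu(HxH)$. The next result is the heart of the proof.

**3.2. Proposition.** *If $H$ is protonormal, then for all $x,y,z\in G$,*
$$
\sigma_x\sigma_y\sigma_z=\mu(HxHyHzH).
$$
*In particular, taking $z=1$, we have $\sigma_x\sigma_y=\mu(HxHyH)$.*

*Proof.* Since $H$ commutes with its conjugates,
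$$
HxH=H(xHx^{-1})x=(xHx^{-1})Hx,
\qquad
HzH=z(z^{-1}Hz)H=zH(z^{-1}Hz).
$$
So $\sigma_x$ is left invariant under $xHx^{-1}$, and $\sigma_z$ is right invariant under $z^{-1}Hz$. By (2.3.iii–iv), the function $f=\sigma_x\sigma_y\sigma_z$ has both invariances. Therefore, for $h,k\in H$,
$$
f(xhykz)=f\big((xhx^{-1})\,xyz\,(z^{-1}kz)\big)=f(xyz).
$$
As $f$ is constant on double cosets, it is constant on $HxHyHzH$. It vanishes elsewhere by (2.3.i) and has mass $1$ by (2.3.ii). Hence $f=\mu(HxHyHzH)$. $\square$

## 4. Exel's theorem

**4.1. Theorem.** [E2: 8.1]. *If $H$ is protonormal, then $\sigma$ is a partial representation of $G$ in $\mathcal H(G,H)$.*

*Proof.* We already know that $\sigma_1=1$. Every conjugate $K$ of $H$ satisfies $HKH=HK=KH$. Taking $K=x^{-1}Hx$ and then $K=yHy^{-1}$, we get
$$
Hx^{-1}HxHyH=Hx^{-1}HxyH,
\qquad
HxHyHy^{-1}H=HxyHy^{-1}H .
$$
Apply $\mu$ to both equalities. By (3.2) they become
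$$
\sigma_{x^{-1}}\sigma_x\sigma_y=\sigma_{x^{-1}}\sigma_{xy},
\qquad
\sigma_x\sigma_y\sigma_{y^{-1}}=\sigma_{xy}\sigma_{y^{-1}}. \qquad\square
$$

Every partial representation satisfies $u_xu_{x^{-1}}u_x=u_xu_1=u_x$, so (b) implies (c). It remains to pass from (c) to (a).

**4.2. Theorem.** [E2: 8.2]. *If $\sigma_x\sigma_{x^{-1}}\sigma_x=\sigma_x$ for all $x\in G$, then $H$ is protonormal.*

*Proof.* Comparing supports by (2.3.i) gives $HxHx^{-1}HxH=HxH$. After left multiplication by $x^{-1}$ this reads $H^xHH^xH=H^xH$, whence $HH^x\subseteq H^xH$. Taking inverses gives the opposite inclusion. $\square$

## 5. The product formula

As in [E2], call $H$ *subnormal* if $H\trianglelefteq N\trianglelefteq G$ for some subgroup $N$. For such $H$, Exel proved [E2: 10.2] that
$$
\sigma_x\sigma_y=\frac1n\sum_{i=1}^n\sigma_{z_i}, \tag{$\dagger$}
$$
where $Hz_1H,\dots,Hz_nH$ are the distinct double cosets in $HxHyH$. The second part of [E2: Question 10.3] asks whether protonormality is enough. From (3.2) we obtain both his formula and the answer.

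**5.1. Theorem.** *Let $H$ be protonormal. Then $(\dagger)$ holds for all $x,y\in G$ if and only if $H$ is subnormal.*

*Proof.* By (3.2),
$$
\sigma_x\sigma_y=\frac{R(z_1)\sigma_{z_1}+\dots+R(z_n)\sigma_{z_n}}{R(z_1)+\dots+R(z_n)} .
$$
So $(\dagger)$ holds exactly when $R$ is constant on $HxHyH$. Note also that $R(z)=[H:H\cap H^z]$, because $H\cap H^z$ is the stabilizer of $Hz$ under right translation by $H$.

Suppose that $H\trianglelefteq N\trianglelefteq G$. Then $H^x\trianglelefteq N$, so each $h\in H$ normalizes $H^x$. Thus $H^{xhy}=H^{xy}$, and so $R(xhy)=R(xy)$, as required.

Conversely, suppose that $R$ is constant on $Hx^{-1}HxH$ for every $x$. This set contains the group $H^x$, so $R(u)=R(1)=1$, that is, $H\subseteq H^u$, for all $u\in H^x$. Applying this to $u^{-1}$ as well, we see that $u$ normalizes $H$. Hence $H$ is normal in the subgroup generated by its conjugates, which is normal in $G$. $\square$

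Exel shows in [E2: 14.1–14.3] that the affine group of $\mathbf Q$ and the affine group of the ring of fractions with odd denominator form a Hecke pair whose subgroup is protonormal but not subnormal. By (5.1), formula $(\dagger)$ fails for this pair, so protonormality is not enough.

## 6. Positive characteristic

A footnote in [E2: Section 2] raises the possibility of working over other fields. The proof of (4.2) uses positivity, but the equivalence of (a) and (b) holds whenever $\sigma$ is defined.

**6.1. Theorem.** *Let $F$ be any field in which $R(x)\neq0$ for all $x\in G$. Then $\sigma$ is a partial representation if and only if $H$ is protonormal.*

*Proof.* The proofs of (3.2) and (4.1) do not use the equality case of (2.3.i), so they apply unchanged. In (3.2), the equation $m(f)=1$ itself shows that the number of right cosets in $HxHyHzH$ is invertible in $F$.

Conversely, suppose that $\sigma$ is a partial representation. For every $f\in\mathcal H(G,H)$ and $y\in G$,
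$$
(f\sigma_y)(1)=\sum_{Hs}f(s^{-1})\,\sigma_y(s)=f(y^{-1}).
$$
Evaluating $\sigma_{x^{-1}}\sigma_x\sigma_y=\sigma_{x^{-1}}\sigma_{xy}$ at $1$, with $y=t^{-1}$, therefore gives
$$
(\sigma_{x^{-1}}\sigma_x)(t)=\sigma_{x^{-1}}(tx^{-1}),\qquad t\in G .
$$
So the support of $\sigma_{x^{-1}}\sigma_x$ is $HH^x$, which must then be a union of double cosets. It follows that $H^xH\subseteq HH^xH=HH^x$, and taking inverses gives equality. $\square$

**6.2. Remark.** Condition (c) no longer suffices in this generality. Let $G=S_4$ and $H=S_3$, and let $F$ have characteristic $2$. For $x\notin H$ we have $R(x)=3$ and $\sigma_x=\sigma_{x^{-1}}=1_G-1_H$. Since $1_G1_G=4\cdot1_G=0$, we get $\sigma_x^2=1_H$, so (c) holds. However, $HH^x$ has $18$ elements and so is not a subgroup of $G$. Thus $H$ is not protonormal.
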